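\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\nor}[2]{\mathbf{N}_{#1}(#2)}
\begin{document}
\title[Brown's problem]{Non-vanishing of the Euler characteristic of coset posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $\mathcal C(G)$ be the poset of cosets of proper subgroups of $G$. Kenneth Brown asked whether its reduced Euler characteristic can be zero. We prove that it is non-zero whenever the non-abelian chief factors of $G$ are simple, and so for all almost simple groups, with one possible family of exceptions, in which some chief factor is alternating of degree $2^a+2^b$. We also allow many non-simple chief factors, among them all powers of sporadic groups and all large powers of any fixed simple group. The proof finds the exact power of a suitable prime dividing the contribution of each chief factor. As an application, $\mathcal C(G)$ has non-zero reduced homology over every field for all these groups.
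\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group and let $\mu$ be the M\"obius function of its subgroup lattice. The subject of this paper is the Dirichlet polynomial
$$P_G(s):=\sum_{H\le G}\mu(H,G)\,|G:H|^{-s}.$$
By Hall~\cite{hall}, its value at a positive integer $s$ is the probability that $s$ random elements generate $G$. Bouc noticed that $-P_G(-1)$ is the reduced Euler characteristic of the \emph{coset poset} $\mathcal C(G)$, which consists of the cosets of the proper subgroups of $G$ ordered by inclusion. Brown~\cite{brown} studied this integer and raised the problem of whether $P_G(-1)\ne0$ for every finite group $G$; see also~\cite[Section~1.1]{SW}.

For solvable groups the answer is positive, by a formula of Gasch\"utz~\cite{gas}. Patassini proved the same for $\LL_2(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$ in~\cite{pat1}, and for classical groups without graph automorphisms in~\cite{pat2}. In~\cite{pat3} he treated a family of alternating groups, including those whose degree is slightly larger than a prime, and some monolithic groups built from alternating groups. Shareshian and Woodroofe~\cite{SW} showed that $\mathcal C(G)$ is never $\mathbb F_2$-acyclic, and they recorded that the problem on the Euler characteristic remains open. Lucchini, Moscatiello, Palcoux and Spiga~\cite{LMPS} solved a relative version, for Boolean overgroup lattices in alternating and symmetric groups.

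Here we consider the original problem. We set
$$\mathcal E:=\{2^a+2^b\mid 2\le a<b,\ b\ge7\}=\{132,136,144,160,192,260,\ldots\}.$$

\begin{theorem}\label{thm:main}
For each non-abelian simple group $S$ there is an integer $\kappa_0(S)$ with the following property. Let $G$ be a finite group and suppose that every non-abelian chief factor $S^\kappa$ of $G$ satisfies at least one of these conditions:
\begin{enumerate}
\item\label{m1} $\kappa=1$, and $S$ is not $\Alt(n)$ with $n\in\mathcal E$;
\item\label{m2} $S$ is a sporadic group, ${}^2F_4(2)'$, $\Alt(7)$, or a group of Lie type of twisted rank $1$;
\item\label{m3} $S$ is of Lie type in characteristic $p$, where $p\nmid(2\kappa-1)(4\kappa-1)$, and $S$ is not $\Omega^+_{2r}(2)$ with $r\ge3$;
\item\label{m4} $\kappa\ge\kappa_0(S)$.
\end{enumerate}
Then $P_G(-1)\ne0$.
\end{theorem}

In particular, Brown's problem has a positive answer for every almost simple group, unless its socle is $\Alt(n)$ with $n\in\mathcal E$. Only $O(\log^2x)$ such degrees lie below $x$. Observe also that the divisibility condition in~\eqref{m3} always holds when $p=2$.

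The theorem is not a complete solution of the problem. The degrees in $\mathcal E$ and the remaining non-simple chief factors are left open, and the constant $\kappa_0(S)$ is ineffective.

We obtain non-vanishing by computing a $p$-adic valuation $v_p$ exactly. For simple groups the outcome is as follows.

\begin{theorem}\label{thm:val}
\begin{enumerate}
\item Let $S$ be a simple group of Lie type in characteristic $p$, with the conventions of Hypothesis~$\ref{hyp:lie}$, and let $1+q_1,\ldots,1+q_r$ be the indices of a Borel subgroup in the minimal parabolic subgroups properly containing it. Then $v_p(P_S(-1))=v_p(2q_1\cdots q_r)$.
\item Let $n=2^{a_1}+\cdots+2^{a_s}\ge98$, where $a_1<\cdots<a_s$, and suppose $n\notin\mathcal E$. Then
$$v_2(P_{\Alt(n)}(-1))=2a_1+a_s+s-\epsilon,$$
where $\epsilon=1$ if $n$ is odd, $\epsilon=4$ if $n$ is a power of $2$, and $\epsilon=3$ otherwise.
\end{enumerate}
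\end{theorem}

The idea of isolating the subgroups of index prime to $p$ is taken from Patassini's papers. The difficulty lies in controlling all the other subgroups, whose M\"obius numbers are unknown. After a reduction to almost simple groups in Section~\ref{sec:red}, we prove in Section~\ref{sec:local} a general divisibility theorem for the subgroups having a prescribed Sylow subgroup. In Section~\ref{sec:lie} we combine it with an argument on galleries in the building; this treats all Lie types at once, and lists of maximal subgroups are needed only when graph automorphisms are present. Section~\ref{sec:spor} deals with sporadic groups. Section~\ref{sec:alt} deals with alternating groups, through a $2$-adic analysis of the chains of regular partitions which also appear in~\cite{LMPS}. The theorems are deduced in Section~\ref{sec:proof}.

\section{Notation, terminology and basic facts}\label{sec:basic}

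We write $\ZZ_p$ for the $p$-adic integers, and congruences modulo powers of $p$ are understood $p$-adically. Throughout, $k$ is an \emph{even} positive integer.

\subsection{Supplements}
Let $N\unlhd G$. A \emph{supplement} is a subgroup $Y$ with $YN=G$. We let $P_{G,N}(s):=\sum_Y\mu(Y,G)|G:Y|^{-s}$, where $Y$ runs over the supplements.

\begin{fact}[\cite{brown,gas}]\label{f:factor}
We have $P_G(s)=P_{G/N}(s)P_{G,N}(s)$.
\end{fact}

\begin{fact}[{\cite[Theorem~4.5]{HIO}}]\label{f:hio}
If $YG'=G$, then $\lambda(Y):=\mu(Y,G)/|\nor GY:Y|$ is an integer.
\end{fact}

Suppose that $N$ is perfect. Then Fact~\ref{f:hio} applies to every supplement and, summing over the conjugacy classes of supplements,
$$P_{G,N}(1-k)=\sum_{[Y]}\lambda(Y)|G:Y|^k.$$
When $X$ is almost simple with socle $S$, supplements always refer to $S$ and we put $Z_X(k):=P_{X,S}(1-k)$.

\subsection{Preliminary lemmas}
Let $\Theta=\sum_{[Y]}c(Y)[G/Y]$ be a rational combination of transitive $G$-sets, where each $Y$ is a supplement. For a supplement $K$, we set $\Theta(K):=\sum_{[Y]}c(Y)|\mathrm{Fix}_{G/Y}(K)|$. The next lemma is a form of the idempotent formula for the Burnside ring~\cite{gluck}.

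\begin{lemma}\label{l:marks}
Suppose $\Theta(G)=1$. If $c(Y)\ne\lambda(Y)$, then $Y$ lies in a proper supplement $K$ with $\Theta(K)\ne0$.
\end{lemma}
\begin{proof}
Let $\Lambda:=\sum_{[Y]}\lambda(Y)[G/Y]$. Then $\Lambda(K)=\sum_{Y\ge K}\mu(Y,G)$, which is $1$ for $K=G$ and $0$ otherwise. Choose $K\ge Y$ maximal subject to $c(K)\ne\lambda(K)$. Then $\Theta(K)-\Lambda(K)=(c(K)-\lambda(K))|\nor GK:K|\ne0$.
\end{proof}

We also use the identity behind Mayer's cluster expansion. Given a family $\mathcal F$ of non-empty subsets of a finite set $I$, a \emph{cover} is a subfamily with union $I$.

\begin{lemma}\label{l:cover}
For elements $\psi_A$ $(A\in\mathcal F)$ of a commutative ring,
$$\sum_{J\subseteq I}(-1)^{|I\setminus J|}\prod_{A\subseteq J}\psi_A=\sum_{\mathcal D\text{ cover}}\ \prod_{A\in\mathcal D}(\psi_A-1).$$
\end{lemma}
\begin{proof}
Write $\psi_A=1+(\psi_A-1)$, expand, and sum over $J$ first.
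\end{proof}

Finally, recall that $(1+x)^{\pm k}\equiv1\pmod{kx}$ for $x\in p\ZZ_p$, and that
\begin{equation}\label{eq:lte}
(1+x)^{\pm k}\equiv1\pm kx\pmod{pkx}\qquad\text{if, moreover, $p$ is odd or $x\in4\ZZ_2$.}
\end{equation}

\section{Reduction to almost simple groups}\label{sec:red}

The following congruence is close to results of Detomi and Lucchini~\cite{DL} and of Jim\'enez-Seral~\cite{JS}. We give a direct proof.

\begin{lemma}\label{l:red}
Let $N=S_1\times\cdots\times S_\kappa\cong S^\kappa$ be a non-abelian minimal normal subgroup of $G$, let $G_1:=\nor G{S_1}$ and let $X$ be the almost simple group induced by $G_1$ on $S_1$. Then
$$P_{G,N}(-1)\equiv Z_X(2\kappa)\pmod{|S|^{\max(\kappa,2)}}.$$
\end{lemma}
\begin{proof}
Let $\pi:G_1\to X$ be the natural map. For a supplement $Y$ in $X$, let $\Omega_Y$ be the $G$-set of all $G_1$-equivariant maps $G\to X/Y$. As an $N$-set it is $(X/Y)^\kappa$ with the coordinatewise action, so its point stabilizers are supplements to $N$. Let $\Theta:=\sum_{[Y]}\lambda(Y)[\Omega_Y]$, and note that $\sum_{[Y]}\lambda(Y)|\Omega_Y|^2=Z_X(2\kappa)$.

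If $KN=G$, then $G_1K=G$, and hence the fixed points of $K$ on $\Omega_Y$ correspond to those of $\pi(K\cap G_1)$ on $X/Y$. Therefore $\Theta(K)=1$ if $\pi(K\cap G_1)=X$, and $\Theta(K)=0$ otherwise. In the first case $\pi(K\cap N)\unlhd X$. So $K\cap N$ is trivial or subdirect in $N$, and in the latter event it is a product of full diagonal subgroups which are permuted transitively by $K$. Thus, if $K\neq G$, then $|G:K|=|S|^{\kappa-j}$, where $j$ is $0$ or a proper divisor of $\kappa$. As $2(\kappa-j)\ge\max(\kappa,2)$, the result follows from Lemma~\ref{l:marks}.
\end{proof}

We say that $(S,\kappa)$ is \emph{good} if $|S|^{\max(\kappa,2)}\nmid Z_X(2\kappa)$ for every almost simple group $X$ with socle $S$.

\begin{corollary}\label{c:red}
If $(S,\kappa)$ is good for every non-abelian chief factor $S^\kappa$ of $G$, then $P_G(-1)\neq0$.
\end{corollary}
\begin{proof}
By Fact~\ref{f:factor} and induction, it suffices to show that $P_{G,N}(-1)\ne0$ for a minimal normal subgroup $N$. If $N$ is abelian, then the proper supplements are complements and $P_{G,N}(-1)\equiv1\pmod{|N|}$. Otherwise apply Lemma~\ref{l:red}.
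\end{proof}

\begin{lemma}\label{l:large}
For each $S$, the pair $(S,\kappa)$ is good for all sufficiently large $\kappa$.
\end{lemma}
\begin{proof}
There are finitely many choices for $X$. We have $Z_X(k)\equiv\sum_ja_jj^k\pmod{2^k}$, where $j$ runs over a fixed finite set of odd positive integers containing $1$, and the $a_j$ are non-zero integers. For large $k$ no subsum vanishes.

We use the following case of~\cite[Theorem~2]{ev}. Fix $t$, $\varepsilon>0$ and a finite set of primes. There is $C>0$ such that
$$|x_1+\cdots+x_t|_2\ge C\max_i|x_i|_2\cdot(\max_i|x_i|)^{-\varepsilon}$$
whenever the $x_i$ are integers composed of these primes and no subsum vanishes. Here $|\cdot|_2$ is the $2$-adic absolute value. It follows that $v_2(\sum_j a_jj^k)=o(k)$, and hence $v_2(Z_X(k))=o(k)$.
\end{proof}

\section{Supplements with a prescribed Sylow subgroup}\label{sec:local}

From now on $X$ is almost simple with socle $S$. For a $p$-subgroup $R$ of $S$, let $Z_R(k)$ be the contribution to $Z_X(k)$ of the supplements $Y$ such that the Sylow $p$-subgroups of $Y\cap S$ are $X$-conjugate to $R$. If $c:=v_p(|S:R|)$, then $p^{kc}$ divides $Z_R(k)$. We need a stronger statement.

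\begin{theorem}\label{thm:local}
Let $R\ne1$ and let $e$ be a positive integer. Suppose that $\prod_i|R:R\cap R_i|\ge p^e$ whenever $R_1,\ldots,R_t$ are $S$-conjugates of $R$ with $X=\langle\nor XR,R_1,\ldots,R_t\rangle$. Then
$$v_p(Z_R(k))\ge kc+v_p(k)+e.$$
\end{theorem}
\begin{proof}
Let $T:=\nor XR$ and let $\mathcal Y$ be the set of supplements $Y$ such that $R$ is a Sylow subgroup of $Y\cap S$. By the Frattini argument and the growth of normalizers in $p$-groups, an overgroup $Y$ of $R$ lies in $\mathcal Y$ if and only if $Y\cap T$ does. For $Y\in\mathcal Y$, the group $Y\cap S$ has $n(Y):=|Y:Y\cap T|$ Sylow $p$-subgroups. Counting the pairs formed by a supplement and one of these Sylow subgroups, we get
$$Z_R(k)=\sum_{Y\in\mathcal Y}w(Y)\,n(Y)^{-k},\qquad w(Y):=\mu(Y,X)\,|X:T|\,|X:Y\cap T|^{k-1}.$$
The same count shows that the sum of $w$ over the members of $\mathcal Y$ conjugate to a given $Y$ is $\lambda(Y)|X:Y|^kn(Y)^k$, which is divisible by $p^{kc}$.

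Write $n(Y)=1+\sum_O|O|$, where $O$ runs over the $R$-orbits on the other Sylow $p$-subgroups of $Y\cap S$. The orbit of $R'$ has length $|R:R\cap R'|\ge p$. Thus, in $\ZZ_p$,
$$n(Y)^{-k}=\sum_\alpha C_\alpha\prod_O|O|^{\alpha(O)},$$
where $C_\alpha$ is the coefficient of $\prod_O x_O^{\alpha(O)}$ in $(1+\sum_O x_O)^{-k}$. The summand depends only on the \emph{type} of $\alpha$, that is, on the multiset of the pairs $(|O|,\alpha(O))$ with $\alpha(O)>0$. The number $n_\tau(Y)$ of exponents $\alpha$ of type $\tau$ depends only on the conjugacy class of $Y$. Hence $A_\tau:=\sum_{Y\in\mathcal Y}w(Y)n_\tau(Y)$ is divisible by $p^{kc}$. It remains to show that, when $A_\tau\ne0$, the summands of type $\tau$ have valuation at least $v_p(k)+e$.

Suppose $A_\tau\ne0$. Exchanging the order of summation, we find an $\alpha$ of type $\tau$, supported on the orbits of some conjugates $R_1,\ldots,R_t$, such that
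$$\sum_{Y\in\mathcal Y,\ Y\ge H}w(Y)\ne0,\qquad\text{where }H:=\langle R,R_1,\ldots,R_t\rangle.$$
Consider the function on the overgroups of $R$ which equals $|X:Y\cap T|^{k-1}$ on $\mathcal Y$ and $0$ elsewhere. It depends only on $Y\cap T$, so it is a linear combination of the indicator functions of the conditions $Y\ge T_0$, with $T_0\le T$. Now $\sum_{Y\ge\langle H,T_0\rangle}\mu(Y,X)=0$ unless $\langle H,T_0\rangle=X$. Therefore $\langle H,T\rangle=X$, and the product of the lengths of the orbits in the support of $\alpha$ is at least $p^e$.

Let $p^j$ be the largest power of $p$ dividing every $\alpha(O)$. Differentiation shows that $k$ divides each $\alpha(O)C_\alpha$, so $v_p(C_\alpha)\ge v_p(k)-j$. Moreover $v_p(\prod_O|O|^{\alpha(O)})\ge p^je\ge e+j$. This completes the proof.
\end{proof}

\section{Groups with socle of Lie type}\label{sec:lie}

\begin{hypothesis}\label{hyp:lie}{\rm
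The socle $S$ is of Lie type in characteristic $p$. The groups $\LL_2(4)$, $\LL_3(2)$, $\mathrm{Sp}_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ are regarded only as $\LL_2(5)$, $\LL_2(7)$, $\LL_2(9)$, $\mathrm U_3(3)$, $\LL_2(8)$. The groups ${}^2F_4(2)'$ and $\LL_4(2)\cong\Omega_6^+(2)\cong\Alt(8)$ are left to the next two sections.}
\end{hypothesis}

We assume this hypothesis throughout the section. Let $U$ be a Sylow $p$-subgroup of $S$, let $B:=\nor SU$, and let $I$ be the set of nodes of the Coxeter diagram of the $BN$-pair. This diagram is a tree. For $J\subseteq I$, let $P_J\ge B$ be the corresponding parabolic subgroup, and put $W_J:=|P_J:B|$ and $q_j:=W_{\{j\}}-1$.

The group $X$ induces a group $\Gamma$ of symmetries of the diagram. Let $\bar I:=I/\Gamma$ be the quotient tree and let $m:=|\bar I|$. Let $\nu$ be the largest length of an orbit and let $t$ be the number of non-trivial orbits. If $\Gamma\ne1$, then $S$ is untwisted, all $q_j$ equal $q=p^f$, and $\bar I$ is a path whose first $t$ vertices are the non-trivial orbits. We set
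$$d:=\sum_{j\in\bar I}v_p(q_j),\qquad \Sigma(k):=\sum_{J\ \Gamma\text{-invariant}}(-1)^{|(I\setminus J)/\Gamma|}\,W_J^{-k}.$$

\subsection{Supplements of index divisible by $p$}

\begin{lemma}\label{l:gallery}
If $1\ne R\le U$ and $|U:R|=p^c$, then $v_p(Z_R(k))\ge kc+v_p(k)+\max(1,d-c)\ge v_p(k)+d+c$.
\end{lemma}
\begin{proof}
By the Borel--Tits theorem~\cite[Section~3.1]{GLS}, there is a proper parabolic subgroup $P$ of $S$, normalized by $\nor XR$, with $R\le Q:=O_p(P)$. We may suppose $P=P_J$. Let $R_i=R^{g_i}$, with $g_i\in S$, be conjugates which generate $X$ together with $\nor XR$. Put $D:=R\cap\bigcap_iR_i$. Some $R_i$ differs from $R$, so $\prod_i|R:R\cap R_i|\ge|R:D|\ge p$. By Theorem~\ref{thm:local}, it suffices to prove $|U:D|\ge p^d$.

Let $C$ be the chamber of the building fixed by $B$, and choose a minimal gallery from $C$ to each $C^{g_i}$. As $D$ fixes both ends of these galleries, it fixes all their chambers. Let $J'$ consist of $J$ and of the types of all their steps. Then every $g_i$ lies in $P_{J'}$. Hence the standard parabolic subgroup defined by the $\Gamma$-closure of $J'$ is normalized by every $R_i$ and by $\nor XP$, and so by $X$. Thus $J'$ meets every $\Gamma$-orbit.

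Traverse the galleries one after another, keeping track of the pointwise stabilizer in $Q$ of the chambers visited. Let $j\in J'\setminus J$ and consider the first step of type $j$, from $E$ to $E'$ say. The chambers visited earlier lie in the residue of $C$ of some type $K$ with $J\subseteq K\not\ni j$. The group $O_p(P_K)\le Q$ fixes all of them, and it is transitive on the $q_j$ chambers $j$-adjacent to $E$. So this step divides the order of the stabilizer by $q_j$. Therefore $|Q:D|\ge\prod_{j\in J'\setminus J}q_j$. Since $|U:Q|\ge\prod_{j\in J}q_j$, we obtain $|U:D|\ge p^d$.
\end{proof}

Let $c_0$ be the least value of $v_p(|S:H|)$ over the proper subgroups $H$ of $S$ with $O_p(H)=1$. By Tits' lemma, the maximal overgroups of $U$ are parabolic, so $c_0\ge1$.

\begin{lemma}\label{l:st}
We have $Z_U(k)=W_I^k\,\Sigma(k)$, and $Z_R(k)=0$ whenever $1<|U:R|<p^{c_0}$.
\end{lemma}
\begin{proof}
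Let $\Theta:=\sum_J(-1)^{|(I\setminus J)/\Gamma|}[X/\nor X{P_J}]$, with $J$ invariant. For a supplement $K$, the number $-\Theta(K)$ is the reduced Euler characteristic of the poset of $K$-invariant proper parabolic subgroups. By~\cite{TW}, this poset is homotopy equivalent to the poset of $K$-invariant non-trivial $p$-subgroups of $S$. If $O:=O_p(K\cap S)\ne1$, then the latter is contracted by $Q\le QO\ge O$, and so $\Theta(K)=0$. Now apply Lemma~\ref{l:marks}.
\end{proof}

\begin{fact}\label{f:c0}
Suppose $\Gamma\ne1$. Then $c_0\ge2$ if $p=\nu$ or $S=E_6(3^f)$. Moreover, $c_0\ge\min(4,r-1)$ if $S=\Omega^+_{2r}(2)$, and $c_0\ge n/2$ if $S=\LL_n(3^f)$ with $n\ge5$ and $f\ge2$.
\end{fact}
Indeed, if $H$ lies in a parabolic subgroup $P$ and $O_p(H)=1$, then $|O_p(P)|\ge q^{|I|}$ divides $|S:H|$. For the other maximal subgroups, the bounds are read off from their orders. These are listed in~\cite{CST} for $F_4$ and $E_6$, in~\cite{BHR} for classical groups of dimension at most $12$, and in~\cite{KL} for the geometric subgroups in dimension $n\ge13$. By~\cite{liebeck}, any remaining maximal subgroup is almost simple, and it has socle $\Alt(n+1)$ or $\Alt(n+2)$, or order less than $q^{3n}$. So its Sylow $p$-subgroups have order less than $q^{3n}/15$, whereas $|U|\ge q^{3n}$, and $|U|\ge q^{6n}$ in the linear case.

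\subsection{The parabolic subgroups}
Define $\phi_A$, for $\emptyset\ne A\subseteq I$, by the equations $W_J=\prod_{A\subseteq J}\phi_A$. As $W_J$ is multiplicative over the components of $J$, we have $\phi_A=1$ unless $A$ is connected.

\begin{lemma}\label{l:phi}
If $A$ is connected and $q_A:=\prod_{j\in A}q_j$, then $\phi_A\equiv1+q_A\pmod{q_A\min_jq_j}$.
\end{lemma}
\begin{proof}
Fix a reduced word for each element of the Weyl group and read it as a monomial in commuting variables $x_j$. Let $W_J(x)$ be the sum of those monomials which involve only letters from $J$. Its value at $x_j=q_j$ is $W_J$. Define $\phi_A(x)\in\ZZ[[x]]$ as above. Setting $x_j=0$ for some $j\in A$ turns $\phi_A(x)$ into $1$, so $x_A:=\prod_{j\in A}x_j$ divides $\phi_A(x)-1$.

If $E\subseteq J$ spans $e$ edges, then $x_E$ has coefficient $2^e$ in $W_J(x)$, because Coxeter elements correspond to orientations. This is also the number of partitions of $E$ into connected sets. Hence, modulo the squares of the variables, $W_J(x)\equiv\prod(1+x_A)$, where $A$ runs over the connected subsets of $J$. So $x_A$ has coefficient $1$ in $\phi_A(x)$.
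\end{proof}

For a connected subset $A$ of $\bar I$, let $\psi_A$ be the product of the $\phi_{A'}$ over the subsets $A'$ of $I$ with image $A$. Let $q_A:=\prod_{j\in A}q_j$ and let $\nu_A$ be the largest length of an orbit in $A$. By Lemma~\ref{l:cover},
\begin{equation}\label{eq:sigma}
\Sigma(k)=\sum_{\mathcal D}\prod_{A\in\mathcal D}(\psi_A^{-k}-1),
\end{equation}
where $\mathcal D$ runs over the covers of $\bar I$ by connected sets.

Exactly $\nu_A$ connected sets $A'$ map bijectively onto $A$, and they form a $\Gamma$-orbit. The larger connected sets $A'$ fall into orbits of length $\nu_A$, except possibly for the full preimage of $A$. Therefore Lemma~\ref{l:phi} gives $\psi_A\equiv1\pmod{\nu_Aq_A}$, and
\begin{equation}\label{eq:psi}
\psi_A\equiv1+\nu_Aq_A\pmod{p\nu_Aq_A}
\end{equation}
unless $q=\nu_A=2$ and $A$ contains only one non-trivial orbit.

\begin{theorem}\label{thm:lie}
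Let $k=2\kappa$. Suppose that $|I|=1$ or $p\nmid k-1$, that $t\le1$ or $p\nmid2k-1$, and that $(S,\nu)\ne(\Omega^+_{2r}(2),2)$. Then
$$v_p(Z_X(k))=d+v_p(\nu k)<\max(\kappa,2)\,v_p(|S|).$$
\end{theorem}
\begin{proof}
We have $d+v_p(\nu)\le v_p(|S|)$. Also $v_p(2\kappa)<(\max(\kappa,2)-1)v_p(|S|)$, since $v_2(|S|)\geq3$ when $p=2$. This gives the inequality. By Lemmas~\ref{l:gallery} and~\ref{l:st} and Fact~\ref{f:c0}, every $Z_R(k)$ with $1<R<U$ has valuation greater than $d+v_p(\nu k)$. The same holds for $R=1$, because $|U|^k$ divides $Z_1(k)$. So it suffices to show $v_p(\Sigma(k))=d+v_p(\nu k)$.

Suppose $p=2$. By~\eqref{eq:psi} and~\eqref{eq:lte}, the cover $\{\bar I\}$ contributes to~\eqref{eq:sigma} a term of exactly this valuation. Any other cover has at least two members and contributes a multiple of $\nu k^2p^d$. As $k$ is even, we are done.

Suppose that $p$ is odd. Modulo $\nu kp^{d+1}$, only the partitions of $\bar I$ contribute, and a part $A$ gives the factor $-\nu_Akq_A$. A partition is determined by the set of edges that it cuts. Hence, to this modulus,
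\begin{equation}\label{eq:lead}
\Sigma(k)\equiv\begin{cases}-k(1-k)^{m-1}p^d&\text{if }\Gamma=1,\\-\nu k(1-\nu k)^{t-1}(1-k)^{m-t}p^d&\text{if }\Gamma\ne1.\end{cases}
\end{equation}
Since $t\ge2$ forces $\nu=2$, the result follows.
\end{proof}

\subsection{The remaining graph automorphisms}

\begin{theorem}\label{thm:lie2}
The pair $(S,1)$ is good.
\end{theorem}
\begin{proof}
Take $k=2$. By Theorem~\ref{thm:lie}, we may suppose that $\nu=2$ and that $S$ is $\Omega^+_{2r}(2)$ with $r\ge4$, or $E_6(3^f)$, or $\LL_n(3^f)$ with $n\ge5$. In each case we find a prime at which $Z_X(2)$ has smaller valuation than $|S|^2$. For this purpose $Z_1(2)$ may be ignored.

\smallskip\noindent\textsc{Case A:} $S=\Omega_{2r}^+(2)$.

Here $d=m=r-1$. Let $A$ be an interval of $\bar I$ with $h$ vertices. The Poincar\'e polynomials of types $A$ and $D$ give $\psi_A=1+2^{2h+1}/(2^h-1)$ if $A$ contains the first vertex, and $\psi_A=1+2^h/(2^h-1)$ otherwise. So $v_2(\psi_A^{-2}-1)$ is $2h+2$ in the first case and $\max(h+1,3)$ in the second. Exactly one cover attains the least valuation in~\eqref{eq:sigma}, namely the first vertex together with its complement. Thus $v_2(\Sigma(2))=r+3$. For $c\ge\min(4,r-1)$ we have $2c+1+\max(1,d-c)>r+3$. By Lemma~\ref{l:gallery} and Fact~\ref{f:c0}, $v_2(Z_X(2))=r+3$.

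\smallskip\noindent\textsc{Case B:} $S=E_6(q)$ with $q=3^f$.

The computation of~\eqref{eq:lead} gives $\Sigma(2)\equiv12q^4\pmod{q^5}$, so $v_3(\Sigma(2))=d+1$ when $f\ge2$. When $q=3$, the sixteen numbers $W_J$, grouped by $|J/\Gamma|$, are
$$1;\quad4,4,16,16;\quad52,64,64,64,2080,2704;\quad832,10816,2329600,91611520;$$
and $W_I=4\cdot121\cdot364\cdot3280\cdot9841\cdot265720$. They give $\Sigma(2)\equiv1-40+546-85+550\equiv3^5\pmod{3^6}$, so again $v_3(\Sigma(2))=d+1$. As $c_0\ge2$, we get $v_3(Z_X(2))=d+1$.

\smallskip\noindent\textsc{Case C:} $S=\LL_n(q)$ with $q=3^f$ and $f\ge2$.

Write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and let $g(z):=\prod_{i\ge1}(1-q^iz)$, so that $\prod_{i=1}^j(1-q^i)=g(1)/g(q^j)$. The invariant sets $J$ correspond to the palindromic compositions of $n$. Hence, up to a $3$-adic unit, $\Sigma(2)$ is the coefficient of $x^m$ in $E(x)/F(x)$, where
$$E:=\sum_{j\ge0}g(q^{2j+\varepsilon})^2x^j=\sum_{i\ge0}\frac{e_i}{1-q^{2i}x},\qquad F:=\sum_{j\ge0}g(q^j)^4x^j=\sum_{i\ge0}\frac{f_i}{1-q^ix}.$$
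Here $g(q^\varepsilon z)^2=\sum e_iz^i$ and $g(z)^4=\sum f_iz^i$. We have
$$e_0=f_0=1,\qquad e_1=-\frac{2q^{1+\varepsilon}}{1-q},\qquad f_1=-\frac{4q}{1-q},\qquad e_i\in q^2\ZZ_3,\quad f_i\in3q^2\ZZ_3\quad(i\ge2).$$
Substitute $x=y/(3q)$. Since $9\mid q$, we obtain in $\ZZ_3[[y]]$
$$(1-x)(1-qx)F\equiv1+y,\qquad3^{2-\varepsilon}(1-x)(1-qx)E\equiv(-y)^{2-\varepsilon}\pmod3.$$
As $m\ge2$, the coefficient of $y^m$ in $3^{2-\varepsilon}E/F$ is a unit. So $v_3(\Sigma(2))=d+m-2+\varepsilon$. Since $c_0\ge m$, this is also $v_3(Z_X(2))$.

\smallskip\noindent\textsc{Case D:} $S=\LL_n(3)$.

Here we change the prime. Let $e$ be the odd member of $\{n-1,n-2\}$ and let $\xi:=3^e-1$. By~\cite[Lemma~2.1]{GM}, there is a prime $\ell$, modulo which $3$ has order $e$, such that $\ell>2e+1$ or $\ell^2\mid\xi$. A Sylow $\ell$-subgroup $P$ of $S$ is cyclic of order $\ell^a$, where $a:=v_\ell(\xi)$. Distinct conjugates of a subgroup of $P$ meet trivially. So Theorem~\ref{thm:local} gives $Z_X(2)\equiv Z_P(2)\pmod{\ell^{a+1}}$.

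By~\cite[Theorem~2.2]{GM}, which rests on~\cite{GPPS}, an irreducible overgroup of $P$ is of classical type, or of subfield type, or preserves an extension field of degree dividing $\gcd(n,e)$, unless $e\in\{4,6\}$. Our field is prime, $\gcd(n,e)=1$, and $e>n/2$ is odd, which excludes symplectic and orthogonal groups. So every proper subgroup of $S$ containing $P$ is reducible.

Let $\Delta$ be the $X$-set of decompositions of the natural module into subspaces of dimensions $n-e$ and $e$. The group $P$ fixes just one of them, say $C\oplus E$, and its invariant subspaces are $C'$ and $C'\oplus E$ for $C'\le C$. Let $K\ge P$ be a proper supplement. Then $K$ induces a duality on the subspaces invariant under $K\cap S$. So either $K$ fixes the decomposition $C\oplus E$, or $n$ is odd and $K\cap S$ fixes exactly one point and one hyperplane.

If $n$ is even, then Lemma~\ref{l:marks} applied to $[X/X]-[\Delta]$ gives
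$$Z_P(2)=1-(1+\xi)^2(1+\tfrac32\xi)^2\equiv-5\xi\pmod{\xi^2}.$$

If $n$ is odd, let $\Pi_1$ and $\Pi_2$ be the sets of incident and of non-incident point-hyperplane pairs. Let $\Pi_i'\subseteq\Pi_i\times\Delta$ be defined by requiring that the point lie in the smaller summand and the hyperplane contain the larger. For $\Theta:=[X/X]-[\Delta]-\sum_i([\Pi_i]-[\Pi_i'])$ we have
$$\Theta(K)=(1-|\mathrm{Fix}_\Delta(K)|)(1-|\mathrm{Fix}_{\Pi_1\cup\Pi_2}(K)|)=0.$$
Modulo $\xi$ we have $|\Pi_1|\equiv4$ and $|\Pi_2|\equiv12$. Modulo $\xi^2$ we have $|\Delta|\equiv1+\frac{37}8\xi$, $|\Pi_1'|/|\Pi_1|\equiv1+2\xi$ and $|\Pi_2'|/|\Pi_2|\equiv1+\frac52\xi$. So Lemma~\ref{l:marks} gives
$$Z_P(2)\equiv2\xi\left(-\tfrac{37}8+32+360\right)=\tfrac{3\cdot1033}4\,\xi\pmod{\xi^2}.$$

The order of $3$ is even modulo $5$, and also modulo the prime $1033$, as $3^{258}\equiv-1$. Hence $\ell\notin\{5,1033\}$ and $v_\ell(Z_X(2))=a$ in both cases.
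\end{proof}

\section{Groups with sporadic socle}\label{sec:spor}

\begin{theorem}\label{thm:spor}
If $S$ is a sporadic group, ${}^2F_4(2)'$ or $\Alt(7)$, then $(S,\kappa)$ is good for every $\kappa$.
\end{theorem}
\begin{proof}
Here $X$ is $S$ or $S.2$. We take the maximal subgroups from~\cite{atlas,wilson,DLP}. In each case we choose a prime $p\ge5$ and a Sylow $p$-subgroup $P$, and we show
\begin{equation}\label{eq:spor}
Z_P(k)\equiv kp\rho\pmod{kp^2},\qquad\text{with }p\nmid\rho.
\end{equation}
The other terms of $Z_X(k)$ are divisible by $p^k$. So $v_p(Z_X(k))=v_p(k)+1<\max(k/2,2)$, as required. The Tits group needs a small change, given in Case~B. For an integer $i\equiv1\pmod p$, let $\sigma(i)$ be the residue of $(i-1)/p$ modulo $p$. For a subgroup $L$ of such an index, let $\sigma(L):=\sigma(|S:L|)$.

\smallskip\noindent\textsc{Case A:} every maximal overgroup of $P$ in $S$ contains $\nor SP$.

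Consider the intersections of these maximal subgroups, including $S$ itself. Let $\mathcal L$ be the lattice of those normalized by $\nor XP$, and put $\Theta_0:=\sum_{L\in\mathcal L}\mu_{\mathcal L}(L,S)[X/\nor XL]$. The group $P$ has a unique fixed point on $X/\nor XL$. By the Frattini argument, a supplement $K\ge P$ fixes it if and only if $K\cap S\le L$. So $\Theta_0(K)=0$ for $K\ne X$. By Lemma~\ref{l:marks} and~\eqref{eq:lte}, the congruence in~\eqref{eq:spor} holds with $\rho=\sum_L\mu_{\mathcal L}(L,S)\sigma(L)$.

For the groups in Table~\ref{t1} there is only one maximal overgroup $M$, and $\rho=-\sigma(M)$. Table~\ref{t2} lists nine further groups. There, $\sigma$ is shown in brackets, and an asterisk marks a pair of subgroups interchanged in $S.2$.

The intersections in Table~\ref{t2} follow from the overgroups of $\nor SP$ in each maximal subgroup and from the bound $|M:M\cap M'|\le|S:M'|$, with two additions. In $Fi_{22}$, one $\Omega_7(3)$ has orbits of lengths $364$, $1080$ and $12636$ on the cosets of the other, so the two meet in $G_2(3)$. In $McL.2$, the involution centralizing $M_{11}$ normalizes the intersection $\LL_2(11)$ of the two groups $M_{22}$ and centralizes its subgroup $11{:}5$. So it centralizes this $\LL_2(11)$, which therefore lies in $M_{11}$.

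\begin{table}[ht]
\begin{tabular}{lclc@{\qquad\qquad}lclc}
\toprule
$S$&$p$&$M$&$\sigma(M)$&$S$&$p$&$M$&$\sigma(M)$\\\midrule
$M_{11}$&11&$\LL_2(11)$&1&$Co_3$&23&$M_{23}$&20\\
$M_{22}$&11&$\LL_2(11)$&6&$Co_2$&23&$M_{23}$&16\\
$M_{23}$&23&$23{:}11$&5&$Fi_{24}'$&29&$29{:}14$&22\\
$J_1$&19&$19{:}6$&5&$HN$&19&$\mathrm U_3(8){:}3$&7\\
$J_4$&29&$29{:}28$&28&$Ly$&37&$37{:}18$&31\\
$He$&17&$\mathrm{Sp}_4(4){:}2$&2&$\mathbb B$&47&$47{:}23$&33\\
$Ru$&29&$\LL_2(29)$&26&$\mathbb M$&47&$2.\mathbb B$&11\\\bottomrule
\end{tabular}
\caption{One maximal overgroup}\label{t1}
\end{table}

\begin{table}[ht]
\begin{tabular}{lcllrr}
\toprule
$S$&$p$&maximal overgroups&other intersections&$\rho$ for $S$&$\rho$ for $S.2$\\\midrule
$\Alt(7)$&7&$\LL_3(2)^*\,[2]$&$7{:}3\,[3]$&$-1$&$-3$\\
$M_{12}$&11&$M_{11}^*\,[1]$, $\LL_2(11)\,[2]$&$\LL_2(11)\,[2]$, $11{:}5\,[3]$&$1$&$-1$\\
$J_3$&19&$\LL_2(19)^*\,[13]$&$19{:}9\,[14]$&$-12$&$-14$\\
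$O'N$&31&$\LL_2(31)^*\,[18]$&$31{:}15\,[19]$&$-17$&$-19$\\
$HS$&11&$M_{11}^*\,[3]$, $M_{22}\,[9]$&$\LL_2(11)\,[4]$&$-7$&$-9$\\
$McL$&11&$M_{22}^*\,[8]$, $M_{11}\,[2]$&$\LL_2(11)\,[3]$&$-12$&$-2$\\
$Fi_{22}$&13&$\Omega_7(3)^*\,[4]$, ${}^2F_4(2)'\,[6]$&$G_2(3)\,[9]$, $(\LL_3(3){:}2)^*\,[12]$, $13{:}6\,[10]$&$9$&$-5$\\
$Fi_{23}$&23&$2^{11}.M_{23}\,[22]$, $\LL_2(23)\,[0]$&$23{:}11\,[1]$&$-21$&\\
$Th$&19&$\mathrm U_3(8){:}6\,[2]$, $\LL_2(19){:}2\,[2]$&$19{:}18\,[3]$&$-1$&\\\bottomrule
\end{tabular}
\caption{Several maximal overgroups}\label{t2}
\end{table}

\smallskip\noindent\textsc{Case B:} $S$ is $J_2$, $Co_1$, $Suz$ or ${}^2F_4(2)'$.

For the primes in Table~\ref{t3}, the maximal overgroups of $P$ which do not contain $\nor SP$ are all conjugate to one subgroup $M$. The intersection of $M$ with any other maximal overgroup lies in the subgroup $M_0$ shown, which is its intersection with the first group in the fifth column. For $Co_1$, this holds because two distinct subgroups of order $3$ centralizing $P$ generate $\Alt(4)$. In the other cases it is clear from the overgroups of $P$ in $M$.

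Form $\Theta_0$ as in Case~A from the maximal overgroups containing $\nor SP$. Let $Y:=\nor XM$ and $Y_0:=M_0\nor YP$, and put $\Theta:=\Theta_0-[X/Y]+[X/Y_0]$. Let $K\ge P$ be a proper supplement. If $K\cap S$ lies in a maximal subgroup containing $\nor SP$, then $\Theta_0(K)=0$ and the last two terms cancel. Otherwise the three terms give $1-1+0$. Thus $\Theta(K)=0$, and $\rho$ acquires the additional summand $|S:M|^k\sigma(|M:M_0|)$. The resulting values are non-zero modulo $p$ for every even $k$.

For ${}^2F_4(2)'$ the relevant indices $14976$ and $26$ are congruent to $1$ modulo $25$, and the table means $Z_P(k)\equiv25k\rho\pmod{125k}$. By Theorem~\ref{thm:local} with $e=1$, the term with $|R|=5$ is divisible by $125k$, and so is $Z_1(k)$. Hence $v_5(Z_X(k))=v_5(k)+2<2\max(k/2,2)$.

\begin{table}[ht]
\begin{tabular}{lcllll}
\toprule
$S$&$p$&$M$&$M_0$&maximal overgroups of $\nor SP$&$\rho$\\\midrule
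$J_2$&5&$\Alt(5)\times D_{10}$&$D_{10}\times D_{10}$&$5^2{:}D_{12}$&$3^k-3$\\
$Co_1$&13&$3.Suz{:}2$&$(3\times G_2(4)){:}2$&$(\Alt(4)\times G_2(4)){:}2$&$7\cdot4^k+1$\\
$Suz$&13&$\LL_2(25)$&$D_{26}$&$G_2(4)$, $(\LL_3(3){:}2)^*$&$10\cdot3^k+2$ for $S$\\
&&&&&$10\cdot3^k+6$ for $S.2$\\
${}^2F_4(2)'$&5&$\LL_2(25)$&$5^2{:}12$&$5^2{:}4\Alt(4)$&$4^k+1$\\\bottomrule
\end{tabular}
\caption{Case B}\label{t3}
\end{table}

\smallskip\noindent\textsc{Case C:} $S=X=M_{24}$.

Take $p=11$. The maximal overgroups of $P$ are $M_{22}{:}2$, $M_{12}{:}2$, two groups $M_{23}$ and five groups $\LL_2(23)$. Their intersections are $\LL_2(11){:}2$, $M_{22}$, $M_{11}$ (twice), $\LL_2(11)$, $23{:}11$ (ten times), $D_{22}$ and $P$, with M\"obius numbers $1,2,1,-2,1,5,-10$. Hence
\begin{align*}
Z_P(k)={}&(1-276^k-1288^k+185472^k)-24^k(1-23^k-1288^k+15456^k)\\&-40320^k(1-276^k)+967680^k(1-23^k).
\end{align*}
For even $k$ this gives $\rho=2^k+3\cdot5^k-3$. Its residues modulo $11$ for $k\equiv0,2,4,6,8\pmod{10}$ are $1,10,7,10,1$.
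\end{proof}

\section{Groups with alternating socle}\label{sec:alt}

In this section $X$ is $\Alt(n)$ or $\Sym(n)$, and $v:=v_2$. For a positive integer $M$, let $s(M)$ be the sum of its binary digits, and put $L(M):=\lfloor\log_2M\rfloor$ and $\ell(M):=L(M)-v(M)$. For $n\ge2$ we set
$$\tau(n):=3v(n)+\ell(n)+s(n)-\epsilon(n),$$
with $\epsilon(n)\in\{1,3,4\}$ as in Theorem~\ref{thm:val}. This is the valuation stated there. Note that $\tau(n)\le3L(n)$.

For a composition $\alpha=(\alpha_1,\ldots,\alpha_j)$ of $M$, let $S_\alpha\le\Sym(M)$ be the Young subgroup, let $\binom M\alpha$ be its index, and let $c_\alpha:=(-1)^{j-1}/j$.

\subsection{Chains of regular partitions}
A \emph{term} of degree $n$ is a sequence $(\alpha^1,\ldots,\alpha^t)$ of compositions of integers $n_1,\ldots,n_t\ge2$ with product $n$. Its \emph{group} is $Y:=S_{\alpha^t}\wr\cdots\wr S_{\alpha^1}\le\Sym(n)$ and its \emph{coefficient} is $c:=(-1)^{t-1}\prod_ic_{\alpha^i}$. Summing over all terms of degree $n$, we define
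$$\Theta_n:=\sum c\,[\Sym(n)/Y],\qquad T_n:=\sum c\,|\Sym(n):Y|^2.$$

\begin{lemma}\label{l:approx}
If $n\ge98$, then $v(Z_X(2)-T_n)\ge3L(n)+2$.
\end{lemma}
\begin{proof}
The identity $\log e^x=x$ shows that, for $K\le\Sym(M)$,
\begin{equation}\label{eq:trans}
\sum_\alpha c_\alpha|\mathrm{Fix}_{\Sym(M)/S_\alpha}(K)|=\begin{cases}1&\text{if $K$ is transitive,}\\0&\text{otherwise.}\end{cases}
\end{equation}
A coset of $Y'\wr S_\alpha$ amounts to a regular partition, a coset of $S_\alpha$ for the set of blocks, and a coset of $Y'$ for each block. Apply~\eqref{eq:trans} to the action on the blocks, and then use induction inside a block. We find that $\Theta_n(K)=0$ if $K$ is intransitive. Otherwise $\Theta_n(K)=\sum(-1)^{|\mathcal D|}$, where $\mathcal D$ runs over the chains, possibly empty, of non-trivial block systems of $K$. This sum is $1$ if $K$ is primitive, and $0$ if $K$ has a unique minimal block system.

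Put $L:=L(n)$. Let $K\ne X$ be a supplement with $\Theta_n(K)\ne0$. We claim $v(|K|)\le n-3L-3$. If $K$ is primitive, this follows from Mar\'oti's bound $|K|<50n^{\sqrt n}$, see~\cite{maroti}. Otherwise $K$ has two minimal block systems, and it acts faithfully on their disjoint union. If both have blocks of size at least $3$, then $v(|K|)\le2n/3$. If the first has blocks of size $2$, then the kernel of the action on it is an elementary abelian $2$-group acting faithfully on at most $n/2$ points, and so $v(|K|)\le n/2+n/4$. As $n\ge98$, the claim holds.

The same bound holds for the group $Y$ of a term if $Y\le\Alt(n)$, because then $S_{\alpha^t}=1$. For every other term, $\Alt(n)$ is transitive on $\Sym(n)/Y$. Now $v(|X|)\ge n-L-2$. So, by Lemma~\ref{l:marks}, $Z_X(2)$ and $T_n$ differ only in the coefficients of subgroups whose index is divisible by $2^{2L+1}$. All coefficients have valuation at least $-L$, and the result follows.
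\end{proof}

\subsection{Sums over compositions}
Let $f:=\sum_{j\ge0}x^j/j!^k$ and $\theta:=x\,d/dx$. Define $b_j=b_j(k)$ by
$$u:=\theta f/f=\sum_{j\ge1}b_jx^j/j!^k,\qquad\text{so that}\qquad\sum_\alpha c_\alpha\binom M\alpha^k=\frac{b_M}M.$$
For $k=2$, the numbers $|b_M|/M$ were studied by Carlitz~\cite{carlitz}. From $\theta f=uf$ we get
\begin{equation}\label{eq:lin}
M=\sum_{j=1}^M\binom Mj^kb_j,
\end{equation}
so the $b_j$ are integers. Moreover $\theta^kf=xf$. For $k=2$ this is the Riccati equation $\theta u+u^2=x$, that is,
\begin{equation}\label{eq:ric}
Mb_M=-\sum_{j=1}^{M-1}\binom Mj^2b_jb_{M-j}\qquad(M\ge2).
\end{equation}
For a composition $\beta$ of $M$, Legendre's formula gives
\begin{equation}\label{eq:carry}
e(\beta):=v\binom M\beta=\sum_hs(\beta_h)-s(M)=\sum_{i\ge1}e_i,\qquad e_i:=\lfloor M/2^i\rfloor-\sum_h\lfloor\beta_h/2^i\rfloor\ge0.
\end{equation}
Here $e_i\ge1$ if $\max_hL(\beta_h)<i\le L(M)$, and also if $\min_hv(\beta_h)<i\le v(M)$.

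\begin{lemma}\label{l:b}
We have $v(b_M)\ge L(M)$, with strict inequality if $M>1$ is odd. If $k=2$, then $v(b_M)=L(M)+s(M)-1$.
\end{lemma}
\begin{proof}
We use induction on $M$, and we put $L:=L(M)$. By Vandermonde's identity, $\binom{y+2^L}j\equiv\binom yj\pmod{2^{L-L(j)}}$ for $1\le j<2^L$. So $\sum_{1\le j<2^L}\binom yj^kb_j$, taken modulo $2^L$, has period $2^L$ in $y$. By~\eqref{eq:lin} it equals $y$ for $0\le y<2^L$, and hence it is congruent to $y$ for all $y$. Now~\eqref{eq:lin} gives $2^L\mid b_M$.

Let $M>1$ be odd. We have $x=\theta^kf/f=\sum\prod_E\theta^{|E|-1}u$, where the sum is over the set partitions of $\{1,\ldots,k\}$ and $E$ runs over the blocks. This writes $-M^{k-1}b_M$ as a sum of products $\binom M\beta^k\prod_E\beta_E^{|E|-1}b_{\beta_E}$, where $\beta$ has at least two parts. By~\eqref{eq:carry}, such a product is divisible by $2^{L+1}$, unless the parts are $M-1$ and $1$ and the block belonging to $M-1$ is a singleton. There are $k$ exceptional products, all equal. As $k$ is even, $2^{L+1}\mid b_M$.

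Let $k=2$, and combine the summands $j$ and $M-j$ in~\eqref{eq:ric}, where $j\le M/2$. Put $e:=v\binom Mj$, and let $\iota:=1$ if $j<M/2$ and $\iota:=0$ otherwise. The combined summand has valuation
$$3e+L(j)+L(M-j)+s(M)-2+\iota.$$
Since $e\ge L-L(M-j)$ and $e\ge v(M)-L(j)$, this is at least $v(M)+L+s(M)-2+e+\iota$. Here $e+\iota\geq1$. The value $v(M)+L+s(M)-1$ is attained exactly once: at $j=M/2$ if $M$ is a power of $2$, and at $j=2^{v(M)}$ otherwise.
\end{proof}

Let $p_i(\alpha):=\sum_h\alpha_h^i$ and $\pi:=p_3-p_1$. Let $\cA$ be the $2$-adic completion of the ring of integral polynomials in $p_1,p_2,\ldots$ without constant term. For a function $\Psi$ on compositions, put
$$\langle\Psi\rangle_M:=\sum_\alpha c_\alpha\binom M\alpha^k\Psi(\alpha),$$
where $\alpha$ runs over the compositions of $M$ \emph{having an odd part}.

\begin{lemma}\label{l:bracket}
Let $M\ge2$ and $\Psi\in\cA$. Put $c:=v(M)$, $\ell:=\ell(M)$ and $s:=s(M)$. Let $\delta:=1$ if $M$ is a power of $2$, and $\delta:=0$ otherwise.
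\begin{enumerate}
\item\label{b1} We have $v\langle\Psi\rangle_M\ge(k+1)c+\ell-\delta$ and $v\langle1\rangle_M\ge kc+\ell-\delta$.
\item\label{b2} If $k=2$ and $c=0$, then $v\langle\Psi\rangle_M\ge\ell+s-2$, with equality for $\Psi\in\pi+2\cA$.
\item\label{b3} If $k=2$ and $c\ge1$, then $v\langle\Psi\rangle_M\ge4c+\ell+s-3-\delta$ and $v\langle1\rangle_M\ge3c+\ell+s-2-\delta$. The first bound is attained if $c=1$, $\delta=0$ and $\Psi\in\pi+2\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F:=\sum_j\exp(\sum_iy_ij^i)\,x^j/j!^k$, let $F_0$ be the even part of $F$ in $x$, and let $g$ be the odd part of $\log F$. For a monomial $\Psi=p_{i_1}\cdots p_{i_r}$, the number $\langle\Psi\rangle_M$ is the coefficient of $x^M/M!^k$ in
$$\partial_{y_{i_1}}\cdots\partial_{y_{i_r}}(\log F-\log F_0)\big|_{y=0}.$$
Now $\log F-\log F_0=g-\log\cosh g$, whose first derivatives are $(1-\tanh g)\,\partial_{y_i}g$. The series $\tanh$ has coefficients in $\ZZ_2$, being the inverse of $\sum_{j\text{ odd}}x^j/j$. At $y=0$ we have $g=\sum_{j\text{ odd}}b_jx^j/(j\cdot j!^k)$. Moreover, at $y=0$ each derivative of $\log F$ is an integral polynomial in the $\theta^if/f$, and hence in the $\theta^iu$. It follows that $\langle\Psi\rangle_M$ is a $\ZZ_2$-linear combination of the products
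$$\Pi_\beta:=\binom M\beta^k\prod_hb_{\beta_h},$$
where $\beta$ is a composition of $M$ having an odd part. For $\Psi=p_1$ all parts of $\beta$ can be taken odd, since $\partial_{y_1}$ acts as $\theta$. Note also that $\langle1\rangle_M=\langle p_1\rangle_M/M$.

Let $\beta_1$ be a largest part and let $e:=e(\beta)$. In~\eqref{eq:carry} we have $e_i\ge1$ for $i\le c$ and for $L(\beta_1)<i\le L(M)$. For $i$ in both ranges, $e_i=M/2^i$, which is at least $2$ unless $M=2^i$. Thus
$$e\ge c\qquad\text{and}\qquad e+L(\beta_1)\ge2c+\ell-\delta.$$
By Lemma~\ref{l:b}, $v(\Pi_\beta)\ge ke+L(\beta_1)$, and~\eqref{b1} follows.

Let $k=2$. Suppose that $\beta$ has $o$ odd parts, of which $o'$ remain when $\beta_1$ is removed. By Lemma~\ref{l:b} and~\eqref{eq:carry},
$$v(\Pi_\beta)=3e+s+\sum_h(L(\beta_h)-1)\ge2c+\ell-\delta+s-1+(2e-o').$$
As $e_1=\lfloor o/2\rfloor$, we have $2e\ge o-1$ if $c=0$, and $2e\ge o+2c-2$ if $c\ge1$. When all parts are odd, $o'=o-1$. This gives the inequalities in~\eqref{b2} and~\eqref{b3}.

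For the equalities it suffices to take $\Psi=p_3$, because $\langle p_1\rangle_M$ has larger valuation; for odd $M$ it is $b_M$. Since $\theta^3f/f=x+xu$, the sum of $c_\alpha\binom M\alpha^2p_3(\alpha)$ over \emph{all} compositions of $M$ is $M^2b_{M-1}$. For odd $M$ this has valuation $\ell+s-2$. For $M=2m$ with $m\ge3$ odd, removing the compositions with even parts gives
$$\langle p_3\rangle_{2m}=4m^2b_{2m-1}-8G(m)\Big\langle p_3\prod_hG(\alpha_h)^{-1}\Big\rangle_m,\qquad G(j):=(1\cdot3\cdots(2j-1))^2.$$
By Lemma~\ref{l:gamma} below, the product lies in $1+4\cA$. So the two summands have valuations $\ell+s+2$ and $\ell+s+1$.
\end{proof}

The next lemma is a form of the classical expansion of the $2$-adic Gamma function.

\begin{lemma}\label{l:gamma}
There is an odd power series $\gamma(z)\equiv4(z^3-z)\pmod8$, with coefficients in $\ZZ_2$ tending to $0$, such that $G(j)=\exp\gamma(j)$ for every $j\ge0$.
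\end{lemma}
\begin{proof}
We have $\log G(j)=\sum_{h\ge1}\frac{(-1)^{h-1}4^h}h\sum_{0\le i<j}(i(i+1))^h$. The inner sum is an odd polynomial in $j$, because $i(i+1)$ is invariant under $i\mapsto-1-i$. The coefficient of $j^e$ in $\sum_{i<j}i^r$ is $\binom r{e-1}B_{r+1-e}/e$, where $B_{r+1-e}$ is a Bernoulli number. It has valuation at least $-1$ for odd $e$. So the terms with $h\ge3$ vanish modulo $8$ and tend to $0$. The terms with $h=1,2$ are $\frac43(j^3-j)$ and $-\frac8{15}(3j^5-5j^3+2j)$.
\end{proof}

\subsection{Blocks whose size is a power of $2$}
Call a composition \emph{pure} if it has only one part and this part is a power of $2$. Let $Q_n^0$ be the contribution to $T_n$ of the terms in which every $\alpha^i$ is pure. Let $Q_n(k):=\sum c\,|\Sym(n):Y|^k$, summed over the terms in which $\alpha^1$ is the only composition that is not pure. Splitting each term just before its last composition that is not pure, we obtain
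\begin{equation}\label{eq:rec}
T_n=Q_n^0+Q_n(2)-\sum_{\substack{b\mid n\\1<b<n}}I_b^2\,T_b\,Q_{n/b}(2b),\qquad I_b:=\frac{n!}{(n/b)!^b\,b!}.
\end{equation}

\begin{lemma}\label{l:Q}
We have
$$Q_n(k)=\sum_iU_i\,\langle\Xi_i\rangle_{n/2^i},$$
where $0\le i\le v(n)$ and $2^i<n$, the $U_i$ are odd integers, $\Xi_0=1$, and $\Xi_i\in2^{3i-2}k\cA$ for $i\ge1$. Moreover, the following hold for $i\ge1$.
\begin{enumerate}
\item\label{q1} Let $k=2$. If $i=v(n)\ge2$, then $\Xi_i\in2^{3i}\cA$. Otherwise $\Xi_i\in2^{3i-1}(\pi+2\cA)$.
\item\label{q2} If $n=2^{i+1}$, then $\langle\Xi_i\rangle_2=0$.
\end{enumerate}
Finally, $v(Q_n^0)=3a-3$ if $n=2^a$, and $Q^0_n=0$ if $n$ is not a power of $2$.
\end{lemma}
\begin{proof}
A term of $Q_n(k)$ is determined by two data. The first is its sequence of orbit lengths, which we write as $2^i\alpha$, where $\alpha$ is a composition of $M:=n/2^i\ge2$ having an odd part. The second is the set $J\subseteq[1,i]$ of the exponents of its block sizes. The coefficient of the term is $(-1)^{|J|}c_\alpha$. Let $Y_J$ be its group. The index of $Y_{[1,i]}$ is $\binom M\alpha$ times an odd number independent of $\alpha$, and we let $U_i$ be the $k$th power of this odd number.

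Write $z_{2'}$ for the odd part of $z$. Then $|Y_J|/|Y_{[1,i]}|$ is a product over the maximal intervals $[x,y]$ of $[1,i]\setminus J$. With $h:=y-x+1$, the factor is $(2^{h+1}!)_{2'}^{\,n/2^{y+1}}$ if $y<i$, and it is $\prod_j((2^h\alpha_j)!/\alpha_j!)_{2'}$ if $y=i$. As $G(j)=((2j)!/j!)_{2'}^2$, telescoping shows that $(|Y_J|/|Y_{[1,i]}|)^2$ is the product, over \emph{all} intervals $A=[x,y]$ of $[1,i]\setminus J$, of
$$\phi_A:=\begin{cases}\big(G(2^h)/G(2^{h-1})^2\big)^{n/2^{y+1}}&\text{if }y<i,\\\prod_jG(2^{h-1}\alpha_j)/G(2^{h-1})^{\alpha_j}&\text{if }y=i.\end{cases}$$
By Lemma~\ref{l:cover}, the stated formula holds with $\Xi_i:=\sum_{\mathcal D}\prod_{A\in\mathcal D}(\phi_A^{-k/2}-1)$, where $\mathcal D$ runs over the covers of $[1,i]$ by intervals.

By Lemma~\ref{l:gamma}, if $y<i$, then $\phi_A^{-k/2}-1$ is a constant of valuation $3h+v(k/2)+v(n)-y-1$. If $y=i$, then it lies in $2^{3h-2}k(\pi+2\cA)$. Every cover contains an interval of the second kind, so $\Xi_i\in2^{3i-2}k\cA$.

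Let $k=2$ and work modulo $2^{3i}\cA$. The only covers that survive are $\{[1,i]\}$ and, when $i=v(n)\ge2$, the cover $\{[1,i-1],[i,i]\}$. Each contributes $2^{3i-1}\pi$, and this proves~\eqref{q1}. In~\eqref{q2} the only composition is $(1,1)$, for which $\phi_A=1$ whenever $y=i$.

For $n=2^a$, the same computation expresses $Q^0_n$, up to an odd factor, as a sum over the covers of $[1,a-1]$ with factors of the first kind. Only the cover $\{[1,a-1]\}$, or the empty cover if $a=1$, attains the valuation $3a-3$.
\end{proof}

\begin{theorem}\label{thm:T}
For $n\ge2$ we have $v(T_n)\ge\tau(n)$. Equality holds unless $n=4$, or $4\mid n$ and $s(n)=2$.
\end{theorem}
\begin{proof}
Put $a:=v(n)$, $\ell:=\ell(n)$, $s:=s(n)$ and $\tau:=\tau(n)$. We first show $v(Q^0_n+Q_n(2))=\tau$, by applying Lemma~\ref{l:bracket} to the summands in Lemma~\ref{l:Q}, with $c=a-i$.

If $n$ is odd, then $Q_n(2)=b_n/n$ and Lemma~\ref{l:b} applies. Let $n$ be even. The summand $i=0$ has valuation at least $\tau+1$. If $n=2^a$, then the summand with $i=a-1\geq1$ vanishes, and those with $i\ge1$ and $c\ge2$ have valuation at least $3a+c-4>\tau=v(Q_n^0)$.

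Suppose that $n$ is not a power of $2$. If $a=1$, then the summand $i=1$ has valuation $\ell+s=\tau$. If $a\ge2$, then the summand $i=a$ has valuation at least $3a+\ell+s-2>\tau$. Those with $1\le i<a$ have valuation at least $\tau+c-1$, with equality when $c=1$. This proves our first claim.

We now bound the other summands in~\eqref{eq:rec}, using induction on $n$. Put $w:=n/b$ and $k:=2b\ge4$.

\smallskip\noindent\textsc{Case A:} $w$ is a power of $2$.

Here $\tau\le\tau(b)+3v(w)$. By Lemma~\ref{l:bracket}~\eqref{b1}, the summands of $Q_w(k)$ with $i\ge1$ have valuation at least $3v(w)+k-4+v(b)$, and the summand $i=0$ has valuation at least $kv(w)-1$. Both numbers exceed $3v(w)$, except that the second equals $3v(w)$ when $n=4$.

\smallskip\noindent\textsc{Case B:} $w$ is not a power of $2$.

Lemmas~\ref{l:b},~\ref{l:bracket}~\eqref{b1} and~\ref{l:Q} give $v(Q_w(k))\ge3v(w)+\ell(w)+\rho$, where $\rho:=1$ if $w$ is odd and $\rho:=v(b)-1$ if $w$ is even. Also $v(I_b)=b(s(w)-1)+s(b)-s$. Put $\chi:=\ell-\ell(b)-\ell(w)\in\{0,1\}$. Then $v(I_b^2T_bQ_w(k))-\tau$ is at least
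$$D:=(2b-3s(b))(s(w)-1)+3(s(b)s(w)-s)+\epsilon(n)-\epsilon(b)+\rho-\chi.$$
Note that $s(w)\ge2$, $s\le s(b)s(w)$ and $\epsilon(n)-\epsilon(b)\ge-1$.

If $b\ge4$, then $2b-3s(b)\ge4$ and $D\ge1$. If $b=3$, then $D=3(2s(w)-s)+1-\chi$. This is positive, because $s=2s(w)$ means that the addition $w+2w$ has no carries, and then $\chi=0$. If $b=2$, then $D=s-2+\rho$. This is non-negative, and it is zero only when $s=2$ and $4\mid n$.
\end{proof}

\subsection{Small degrees}

\begin{lemma}\label{l:small}
If $8\le n\le97$, then $(\Alt(n),1)$ is good.
\end{lemma}
\begin{proof}
Let $p$ be the largest prime with $p\le n-3$, except that we take $p=11,11,19$ for $n=13,19,26$. Then $n=p+r$ with $2\le r\le8$ and $r<p$. A transitive group of degree $n$ containing a $p$-cycle contains $\Alt(n)$. This is Jordan's theorem when $r\ge3$, and for $n=13$ it holds because the group is $3$-transitive.

Apply Lemma~\ref{l:marks} to the combination in~\eqref{eq:trans}. The sum of $c_\alpha$ over the cyclic rotations of $\alpha$ is $p$-integral, since $p\nmid n$. Hence, with $k=2$, we get $Z_X(2)\equiv b_n/n\pmod{p^2}$.

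By~\eqref{eq:lin}, $b_p\equiv p\pmod{p^2}$. Then~\eqref{eq:ric} and induction give $b_{p+r}\equiv pd_r\pmod{p^2}$, where $d_0:=1$ and $rd_r:=-2\sum_{j=1}^r\binom rj^2b_jd_{r-j}$. The numbers $d_2,\ldots,d_8$ are
$$10,\quad-4\cdot23,\quad2\cdot677,\quad-4\cdot71\cdot103,\quad4\cdot7^5\cdot13,\quad-40\cdot863897,\quad2\cdot874088357.$$
For each of our pairs $(p,r)$, the prime $p$ does not divide $d_r$. So $v_p(Z_X(2))=1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:val}}\label{sec:proof}

For a simple group $S$ we have $P_S(-1)=Z_S(2)$. So the first part of Theorem~\ref{thm:val} is Theorem~\ref{thm:lie} with $X=S$ and $k=2$. If $n\ge98$ and $n\notin\mathcal E$, then Lemma~\ref{l:approx} and Theorem~\ref{thm:T} give $v_2(Z_X(2))=\tau(n)$ for both $X=\Alt(n)$ and $X=\Sym(n)$. This proves the second part. It also shows that $(\Alt(n),1)$ is good, because $\tau(n)\le3\log_2n$.

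By Corollary~\ref{c:red}, Theorem~\ref{thm:main} follows once each pair $(S,\kappa)$ in its statement is known to be good. For~\eqref{m4} this is Lemma~\ref{l:large}. For~\eqref{m2} and~\eqref{m3} it follows from Theorems~\ref{thm:lie} and~\ref{thm:spor}, which also cover $\Alt(5)$, $\Alt(6)$ and $\Alt(7)$. For~\eqref{m1} we use, in addition, Theorem~\ref{thm:lie2}, Lemma~\ref{l:small}, the previous paragraph and the classification of the finite simple groups.\qed

\section{Application to the homology of coset posets}

The theorem of Shareshian and Woodroofe~\cite{SW} produces homology in characteristic $2$. For the groups considered here, the restriction on the characteristic can be removed.

\begin{corollary}
Let $G$ be as in Theorem~$\ref{thm:main}$. Then the order complex of $\mathcal C(G)$ has non-zero reduced homology over every field, and in particular over $\mathbb Q$.
\end{corollary}
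\begin{proof}
Over any field, the alternating sum of the reduced Betti numbers is $-P_G(-1)\ne0$.
\end{proof}

\end{document}
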